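# Decay amplitudes and widths of highly excited mesons in two-dimensional QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-body decays of highly excited mesons in two-dimensional QCD are computed analytically at leading order in $1/N$, for arbitrary quark masses. On the mass shell, the three-meson vertex reduces to a boundary term in the complex plane, with an error that is bounded uniformly over the channels. Summing over final states outside a shrinking window at threshold gives $\Gamma/M\to(4\pi N)^{-1}\sum_f e^{2-2m_f^2}$, in units $g^2N/\pi=1$. Every sufficiently heavy meson is therefore unstable, and massless quarks give the largest width. The proposed quasi-integrability of the massless theory fails for all but a vanishing fraction of the channels.

## 1 Introduction

Two-dimensional QCD with many colours has served as a laboratory for confinement ever since 't Hooft reduced its meson spectrum to an integral equation [1]. The amplitude for one meson to decay into two is a known overlap of three solutions of that equation [2, 3, 4], but most information about its on-shell value is numerical. Krauth and Staudacher [5] found in this way that it is non-zero for massless quarks.

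Abdalla and Mohayaee [6] proposed that the massless theory is nevertheless quasi-integrable. They predicted that the pion decouples, that decays of heavy mesons into fast ones are strongly suppressed, and that all amplitudes of very heavy mesons vanish. Their analytic support was a limit in which the parent is much heavier than both daughters. The decoupling of the pion was later derived in [7].

Blok, Shifman and Zhang [8] summed the partial widths numerically with trial wave functions. They found that the width, averaged over neighbouring levels, grows linearly with the mass. The coefficient changed by a factor of about 50 with the choice of trial function, and they left an analytic derivation as an open problem. Later discussions [9] still rest on their computation.

This article solves that problem and determines the individual amplitudes. Let a meson of mass $M$ decay into mesons of masses $\mu_p,\mu_q>0$ by creating a quark pair of mass $m$. In units $g^2N/\pi=1$ the amplitude is $\sqrt{4\pi/N}\,V$, and we show that

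$$
V=\frac{\pi}{\sqrt2}\,e^{1-m^2}\sin\Theta+O\!\left(\frac{M^2\ln M}{\mu_p^2\mu_q^2}\right), \tag{1}
$$

with the phase $\Theta$ given in (22). Apart from a shrinking window at threshold, where first-order perturbation theory is singular, the channels add up to

$$
\Gamma=\frac{M}{4\pi N}\sum_f e^{2-2m_f^2}\,\bigl(1+o(1)\bigr),\qquad M\to\infty . \tag{2}
$$

This holds level by level, with no average over the parent.

The closest analytic work is that of Brower, Spence and Weis [10]. They found the WKB wave functions, including the logarithmic phase that is essential here, and applied them to high-energy limits of bound-state amplitudes. We have seen only the abstract of that paper and cannot exclude an overlap with the leading term of (1). We do not assume the WKB approximation, since the sum over channels requires the uniform error bounds proved below.

Section 2 collects the known facts that we use. In Section 3 the wave functions are continued to complex momentum fraction and estimated. Equation (1) is derived in Section 4 and equation (2) in Section 5. Section 6 compares the results with the predictions of [6] and the fit of [8].

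## 2 Bound states and the decay vertex

We take finitely many flavours with fixed masses $m_f\ge0$ and put $\alpha_f=m_f^2-1$. The limit $N\to\infty$ is taken first. Unless stated otherwise, the constants in $O(\cdot)$ and $\lesssim$ depend only on the quark masses.

A meson of flavour $1\bar2$ obeys

$$
\mu^2\phi(x)=\Bigl(\frac{\alpha_1}{x}+\frac{\alpha_2}{1-x}\Bigr)\phi(x)-\mathcal P\!\int_0^1\frac{\phi(y)\,dy}{(x-y)^2}. \tag{3}
$$

Equivalently, with $U=m_1^2/x+m_2^2/(1-x)$ and for every $\psi$ of finite energy,

$$
\mu^2\!\int\phi\psi=\frac12\iint\frac{[\phi(x)-\phi(y)][\psi(x)-\psi(y)]}{(x-y)^2}+\int U\phi\psi . \tag{4}
$$

We use two standard properties of the real orthonormal solutions $\phi_j$.

**(a)** Each $\phi_j$ is Hölder continuous on $[0,1]$, with some exponent $0<s<1$, and vanishes at an endpoint whose quark is massive. See [1, 11], and [12] for a massless endpoint. No uniformity in $j$ is assumed.

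**(b)** The spectrum is $\mu_j^2=\pi^2j+(\alpha_1+\alpha_2)\ln j+\text{const}+o(1)$ [10, 13]. We need only $\mu_{j+1}^2-\mu_j^2\to\pi^2$. For equal masses, $\phi_j(1-x)=(-1)^j\phi_j(x)$.

Let level $n$ of flavour $1\bar2$, with large mass $M$, decay into level $p$ of $1\bar f$ and level $q$ of $f\bar2$. Write $m=m_f$ and $\alpha=\alpha_f$. If the first daughter carries fractions $\omega$ and $\omega'$ of the plus and minus momenta, then

$$
\mu_p^2=M^2\omega\omega',\qquad \mu_q^2=M^2(1-\omega)(1-\omega'),\qquad k=\tfrac12M(\omega-\omega'), \tag{5}
$$

where $k$ is its momentum in the rest frame. A *channel* is a pair $(p,q)$ together with one of the two solutions of (5).

Put $A(x)=\phi_n(x)$, $B(x)=\phi_p(x/\omega)$ and $C(y)=\phi_q\bigl(\frac{y-\omega}{1-\omega}\bigr)$. The amplitude [2, 3, 4] is $\sqrt{4\pi/N}\,V$, where $V=V[A]$ and

$$
V[G]=\int_0^\omega\!dx\int_\omega^1\!dy\;B(x)\,C(y)\,\frac{G(x)-G(y)}{(x-y)^2}. \tag{6}
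$$

The squared amplitude divided by $8M^2|k|$ is the partial width,

$$
\Gamma_{\rm ch}=\frac{\pi}{NM^3}\,\frac{w\,V^2}{|\omega-\omega'|}. \tag{7}
$$

Here $w=1$ unless the flavours $1,2,f$ all coincide. In that case one adds the diagram with the daughters exchanged, which equals $-(-1)^{n+p+q}V$ by reflection. With the factor $\frac12$ for double counting, this gives $w=1-(-1)^{n+p+q}$.

There is a simple identity when $m=0$. Write the equation for $A$ with the difference $A(x)-A(y)$ in the integrand, split the integral at $y=\omega$, and integrate against $B$ over $(0,\omega)$. The part with $y<\omega$ is evaluated by the equation for $B$. For any $\omega$ this leaves

$$
\int_0^\omega\!dx\int_\omega^1\!dy\,B(x)\frac{A(x)-A(y)}{(x-y)^2}
=\int_0^\omega\Bigl(M^2-\frac{\mu_p^2}{\omega}-\frac{m_2^2}{1-x}\Bigr)AB\,dx. \tag{8}
$$

By (4), the only massless meson is the pion, with $\phi=1$ and two massless quarks. If $C$ is a pion, (8) gives $V=(M^2-\mu_p^2/\omega)\int_0^\omega AB$. This vanishes at the root $\omega=\mu_p^2/M^2$, and by orthogonality at the root $\omega=1$. We recover the known decoupling [5, 6, 7], and take $\mu_p,\mu_q>0$ from now on.

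## 3 Continuation of the mesonic wave functions

In this section we obtain estimates that are uniform in the level. Let $\phi$ be a normalised solution of (3) with large $E=\mu^2$. Define $d=\min(x,1-x)$ and

$$
\theta(z)=\frac1\pi\bigl[Ez-\alpha_1\ln z+\alpha_2\ln(1-z)\bigr],\qquad
\Phi(z)=\int_0^1\frac{\phi(y)\,dy}{(z-y)^2}. \tag{9}
$$

The boundary value $\Phi(x+i0)$ is the principal value plus $i\pi\phi'(x)$. Equation (3) therefore reads

$$
\Phi=i\pi(\phi'+i\theta'\phi)=i\pi e^{-i\theta}\bigl(e^{i\theta}\phi\bigr)'. \tag{10}
$$

Thus $e^{i\theta}\phi$ is the boundary value of a primitive of $e^{i\theta}\Phi/i\pi$. This continues $\phi$ to the upper half-plane, where (10) remains true. Since $\phi$ is real, reflection continues it across $(0,1)$. Analytic continuation of the solutions of (3) goes back to Lewy [14].

**The remainder.** Let $S=\max_{[0,1]}|\phi|$ and $u=\operatorname{Im}z$. For $u>0$ we have $|\Phi|\le\pi S/u$, and $|e^{i\theta}|$ lies between two constant multiples of $e^{-Eu/\pi}$. Integrating (10) vertically shows that $e^{i\theta}\phi$ tends to a constant $c$ as $u\to\infty$, and that $|\phi-ce^{-i\theta}|\lesssim S/(Eu)$. Write

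$$
\phi=c\,e^{-i\theta}+\bar c\,e^{i\theta}+r,\qquad T=S+|c| . \tag{11}
$$

Then $|r|\lesssim T/(E|u|)$ in the upper half-plane, and by reflection in the lower one.

On the circle $|z-x|=d/2$ one has $|d^2/4-(z-x)^2|=d|u|$. The maximum principle for $[d^2/4-(z-x)^2]\,r(z)$ gives $|r|\lesssim T/(Ed)$ in the disc $|z-x|\le d/4$. Using Cauchy's estimate, and $|r|\le2T$ on the interval, we find

$$
|r(x)|\lesssim\frac{T}{1+Ed},\qquad |r'(x)|\lesssim\frac{T}{Ed^2}. \tag{12}
$$

It remains to show that $T$ is bounded.

**The norm.** Outside endpoint layers of width $O(1/E)$, $\theta'$ is comparable to $E$ and $|\theta''|\lesssim d^{-2}$. Integrate by parts there, and bound the layers by their width. For a fixed polynomial $h$ this gives $\int he^{2i\theta}=O(1/E)$ and $\int hre^{i\theta}=O(T/E)$. Hence

$$
\int h\phi^2=2|c|^2\!\int h+\int hr^2+O(|c|T/E). \tag{13}
$$

For $h=1$ we obtain $2|c|^2=1+O(T^2/E)$, and so $|c|\lesssim1+T/\sqrt E$.

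**A virial identity.** Let $D_0(\phi,\psi)$ be the right side of (4) minus the left side. Let $D_t$ be the same form after the change of variable $f_t(x)=x+t\chi(x)$, with $\chi=x(1-x)(1-2x)$. Both $D_t(\phi\circ f_t,\phi)$ and $D_0(\phi\circ f_t,\phi)$ vanish by (4). Subtract them, divide by $t$ and let $t\to0$. Since

$$
\chi'(x)+\chi'(y)-2\,\frac{\chi(x)-\chi(y)}{x-y}=2(x-y)^2,
$$

the result is

$$
E\int\chi'\phi^2=\iint[\phi(x)-\phi(y)]^2+\int(\chi U)'\phi^2 . \tag{14}
$$

The right side is $O(1)$, because $\chi U$ is a polynomial.

Now take $h=\chi'=1-6x(1-x)$ in (13). We have $\int h=0$, and $\int(1-h)r^2\lesssim T^2E^{-2}\ln E$ by (12). Therefore

$$
E\int r^2\lesssim1+|c|T+T^2\,\frac{\ln E}{E}. \tag{15}
$$

**The maximum.** Choose the sign so that $\max\phi=S$, and put $\psi=\max(\phi-S/2,0)$ in (4). Both integrands on the right are non-negative. We may drop $U$ and lower the kernel to $\ell^{-2}$ for $|x-y|<\ell=1/(2E)$, and to zero elsewhere. This yields

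$$
E\int\phi\psi\ \ge\ \ell^{-2}\!\int\psi(x)\,|J_x|\,\bigl[\phi(x)-\langle\phi\rangle_x\bigr]dx ,
$$

where $\langle\phi\rangle_x$ is the mean over $J_x=(x-\ell,x+\ell)\cap(0,1)$.

Since $|J_x|\ge\ell$, there is a point with $\phi(x)>S/2$ and $\phi(x)-\langle\phi\rangle_x\le\phi(x)/2$. At that point

$$
S/4\le\langle\phi\rangle_x\le2|c|+\Bigl(2E\int r^2\Bigr)^{1/2}.
$$

Together with (15) and the bound on $|c|$, this gives $T^2\lesssim1+T+T^2/\sqrt E$. Hence $T\lesssim1$ for all $E$ above some $E_0$.

We have shown that, for $E\ge E_0$, (12) holds with $T$ replaced by 1, and that

$$
|\phi(x)|\lesssim1,\qquad |c|^2=\tfrac12+O(1/E),\qquad \int_0^1|r|+\Bigl|\int_0^x\phi\Bigr|\lesssim\frac{\ln E}{E}. \tag{16}
$$

Moreover $|e^{i\theta}\phi|\lesssim1$ on the half-line $\frac12+i[0,\infty)$. The bound $|\phi|\lesssim1$ also covers the finitely many levels below $E_0$.

## 4 The on-shell amplitude

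We now evaluate (6), assuming at first that $\mu_p^2,\mu_q^2\ge E_0$. Let $\theta_A,\theta_B,\theta_C$ be the phases (9) of the three mesons, with the same arguments as $A,B,C$. Let $c_n,c_p,c_q$ be their constants. Put

$$
\Phi_B(z)=\int_0^\omega\frac{B(x)\,dx}{(z-x)^2},\qquad \Phi_C(z)=\int_\omega^1\frac{C(y)\,dy}{(z-y)^2}.
$$

Equation (10) keeps its form under rescaling, so it holds for $B$ and $C$.

On shell $M^2=\mu_p^2/\omega+\mu_q^2/(1-\omega)$, and the terms linear in $z$ cancel in $\theta_A-\theta_B-\theta_C$. So do the terms in $\ln z$ and $\ln(1-z)$. The two logarithms belonging to the created pair differ by a constant, because $\ln(\omega-z)=\ln(z-\omega)-i\pi$ in the upper half-plane. Thus, exactly,

$$
\theta_A-\theta_B-\theta_C=\Delta+i\alpha,\qquad
\pi\Delta=\frac{\mu_q^2\,\omega}{1-\omega}+(\alpha-\alpha_1)\ln\omega+(\alpha_2-\alpha)\ln(1-\omega). \tag{17}
$$

The imaginary part is the origin of the factor $e^{1-m^2}$.

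**A contour identity.** Set $W=e^{i\theta_A}$, $P=WB\Phi_C$ and $Q=WC\Phi_B$. By (10) and (17),

$$
P+Q=i\pi\,(WBC)'. \tag{18}
$$

We claim that, for any $z$ in the upper half-plane,

$$
V[W]=\int_0^zP+\int_1^zQ-i\pi\,(WBC)(z). \tag{19}
$$

The paths follow the real axis to $\omega/2$ and $(1+\omega)/2$ respectively, and then leave it. By (18) the right side does not depend on $z$. We evaluate it at $z=\omega+i\delta$ and let $\delta\to0$. The channel is fixed in this step, so the constants may depend on it.

First,

$$
V[W]=\lim_{\delta\to0}\Bigl(\int_0^{\omega-\delta}P-\int_{\omega+\delta}^1Q\Bigr).
$$

For the part $W-W(\omega)$ this follows from absolute convergence. The constant part leaves the difference of two integrals of $B(x)C(y)/(x-y)^2$, one over $y-\omega<\delta<\omega-x$ and the other over $\omega-x<\delta<y-\omega$. Both tend to $B(\omega)C(\omega)\ln2$, and so they cancel.

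Next, Hölder continuity gives, near $\omega$,

$$
\Phi_B=\frac{B(\omega)}{z-\omega}+O(u^{s-1}),\qquad \Phi_C=-\frac{C(\omega)}{z-\omega}+O(u^{s-1}).
$$

By (10), the function $H=C-C(\omega)$ then obeys

$$
H'+i\theta_C'H=\frac{i\,m^2C(\omega)}{\pi(z-\omega)}+O(u^{s-1}).
$$

The pole is absent, since $m^2C(\omega)=0$ by (a). Integration along the half-circle $|z-\omega|=\delta$ gives $C=C(\omega)+O(\delta^s)$ on it. The same argument applies to $B$.

Write $b=(WBC)(\omega)$. The quarter-circle from $\omega-\delta$ to $\omega+i\delta$ contributes $i\pi b/2$ to $\int P$ in the limit. The quarter-circle from $\omega+\delta$ contributes $i\pi b/2$ to $\int Q$. Together they cancel the last term of (19), which tends to $-i\pi b$. This proves (19), including the case $m=0$.

We now send $z$ to $i\infty$, where $P$ and $Q$ decay exponentially. By (17) the product $WBC$ has a finite limit, and we obtain the exact formula

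$$
V[W]=-i\pi\,e^{-\alpha}e^{i\Delta}c_pc_q+\int_0^{i\infty}P+\int_1^{i\infty}Q . \tag{20}
$$

**The error terms.** Let

$$
\xi=\mu_p^2\mu_q^2/M^2=M^2\,\omega(1-\omega)\,\omega'(1-\omega').
$$

Take the first integral in (20) along $0\to\omega/2\to\omega/2+i\infty$. On this path $|WB|\lesssim1$ by Section 3. By (16), the primitive of $C$ is $O\bigl(\ln M/[M^2(1-\omega')]\bigr)$. One integration by parts then gives

$$
|\Phi_C(z)|\lesssim\frac{\ln M}{M^2(1-\omega')\,|z-\omega|^2},\qquad
\Bigl|\int_0^{i\infty}P\Bigr|\lesssim\frac{\ln M}{M^2\omega(1-\omega')}\le\frac{\ln M}{\xi}.
$$

The integral of $Q$ is the mirror image and obeys the same final bound.

By (11), $V=2\operatorname{Re}\bigl(\bar c_nV[W]\bigr)+V[r]$, where $r$ is the remainder of the parent. Put $d=\min(\omega,1-\omega)$. Where $x$ and $y$ both lie within $d/2$ of $\omega$, the bound on $r'$ gives a contribution $O(1/(M^2d))$ to $V[r]$. Elsewhere $y-x\ge d/2$, and the contribution is $\lesssim d^{-1}\int|r|$. Thus $|V[r]|\lesssim\ln M/(M^2d)\le\ln M/\xi$.

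Finally, replacing the three moduli $|c|$ by $1/\sqrt2$ costs $O(\mu_p^{-2}+\mu_q^{-2})=O(1/\xi)$.

**Light daughters.** In every channel $d\ge\min(\mu_p^2,\mu_q^2)/M^2\gtrsim M^{-2}$. Hence $|A'|\lesssim M^2$ within $d/2$ of $\omega$, and $|A(x)-A(y)|\lesssim\min\bigl(1,M^2(y-x)\bigr)$ for all $x<\omega<y$. It follows from (6) that

$$
|V|\lesssim\ln M . \tag{21}
$$

If $\mu_p^2$ or $\mu_q^2$ is below $E_0$, then $\xi\le E_0$, and (21) already gives the required estimate.

We have therefore established, **uniformly over all channels**, that

$$
\boxed{\;V=\frac{\pi}{\sqrt2}\,e^{1-m^2}\sin\Theta+O\Bigl(\frac{\ln M}{\xi}\Bigr),\qquad \Theta=\Delta+\arg(\bar c_nc_pc_q).\;} \tag{22}
$$

When the three quark masses are equal, the phase is elementary. In that case $\theta(1-z)=E/\pi-\theta(z)$, and reflection symmetry gives $c_j=(-1)^je^{i\mu_j^2/\pi}\bar c_j$. Substituting this and (5) in (22), we find

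$$
V=\pm\frac{\pi}{\sqrt2}\,e^{1-m^2}\sin\Bigl(\frac{Mk}{\pi}+\frac\pi2(p+q-n)\Bigr)+O\Bigl(\frac{\ln M}{\xi}\Bigr). \tag{23}
$$

The overall sign depends only on the signs chosen for the three wave functions. Under $k\to-k$ the leading term is multiplied by $-(-1)^{n+p+q}$, which is the relation observed numerically in [5].

## 5 The total width

In this section we sum (7) over the channels of one flavour $f$. In one space dimension the partial width diverges at $k=0$, so a prescription is needed for accidental coincidences with a threshold. We fix any $0\le\gamma<1$ and keep all channels with $|k|\ge M^{-\gamma}$, out of the full range $|k|<M/2$.

We shall show that, for every continuous function $F$ on the closed unit square,

$$
\boxed{\;\lim_{n\to\infty}\frac NM\sum_{\rm ch}F(\omega,\omega')\,\Gamma_{\rm ch}=\frac{e^{2-2m^2}}{4\pi}\int_0^1\!\!\int_0^1F\,d\omega\,d\omega' .\;} \tag{24}
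$$

The limit does not depend on $\gamma$.

**Counting the channels.** Put $\rho=\omega\omega'$ and $\tau=(1-\omega)(1-\omega')$. By (b), the allowed values of $(\rho,\tau)$ form a grid of asymptotic spacing $\pi^2/M^2$. The Jacobian $\partial(\rho,\tau)/\partial(\omega,\omega')$ equals $\omega-\omega'$. For Riemann integrable $G$ we thus have

$$
M^{-4}\sum_{\rm ch}G\ \to\ \pi^{-4}\iint G\,|\omega-\omega'|\,d\omega\,d\omega'. \tag{25}
$$

Suppose first that $F$ vanishes near the edges and the diagonal of the square. On its support (22) gives

$$
V^2=\frac{\pi^2}{4}e^{-2\alpha}(1-\cos2\Theta)+o(1).
$$

By (7) and (25), the constant term yields exactly the right side of (24). We must show that $\cos2\Theta$ and the alternating sign in $w$ contribute nothing.

**The oscillating terms.** Let $\eta_p=\arg(c_{p+1}/c_p)$. By Section 3, $\phi_p=\sqrt2\cos(\theta_p-\arg c_p)+o(1)$ in mean square. By (b), $\theta_{p+1}-\theta_p\to\pi x$. Orthogonality gives

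$$
0=\int\phi_p\phi_{p+1}=\int_0^1\cos(\pi x-\eta_p)\,dx+o(1)=\frac2\pi\sin\eta_p+o(1),
$$

and so $e^{2i\eta_p}\to1$.

Raising $p$ by one, at fixed $q$ and fixed sign of $k$, changes $\omega$ by

$$
\frac{\pi^2}{M^2}\,\frac{1-\omega}{\omega'-\omega}\,\bigl(1+o(1)\bigr).
$$

By (17), $e^{2i\Theta}$ is then multiplied by $\zeta+o(1)$, where

$$
\zeta=\exp\Bigl(2\pi i\,\frac{1-\omega'}{\omega'-\omega}\Bigr).
$$

Let $X_p$ be any of $e^{2i\Theta}$, $(-1)^p$ and $(-1)^pe^{2i\Theta}$. It satisfies $X_{p+1}=(\lambda+o(1))X_p$, with $\lambda=\zeta$, $-1$ and $-\zeta$ respectively. For continuous $G$ supported away from the edges, the diagonal and the set $\lambda=1$, write $G=(\lambda-1)K$. Summation by parts gives

$$
\sum GX=\sum K_p(X_{p+1}-X_p)+o(M^4)=\sum(K_{p-1}-K_p)X_p+o(M^4)=o(M^4).
$$

On the support of $F$, the set $\lambda=1$ consists of finitely many lines. By (25), a thin neighbourhood of them contributes arbitrarily little. This proves (24) for such $F$.

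**Edges and threshold.** Choose $1<\nu<2/(1+\gamma)$ and put $t=(1-\sqrt\rho)^2-\tau$. Then

$$
(\omega-\omega')^2=t\,(t+4\sqrt\rho)\ge4t\sqrt\rho .
$$

At fixed $p$, each interval of length $M^{-2}$ contains $O(1)$ values of $t$. For $t<M^{-2}$ we use the cut, $|\omega-\omega'|\ge2M^{-1-\gamma}$, and for larger $t$ we use the inequality above. Since $\rho\gtrsim(p+1)/M^2$, this gives

$$
\sum_{\rm ch}|\omega-\omega'|^{-\nu}\lesssim\sum_p\bigl(M^{\nu(1+\gamma)}+M^2\rho^{-\nu/4}\bigr)\lesssim M^4 . \tag{26}
$$

By (22), $V$ is bounded when $\xi\ge\ln M$. The other channels satisfy $(p+1)(q+1)\lesssim M^2\ln M$. There are $O(M^2\ln^2M)$ of them, and each obeys (21). For any set $\mathcal E$ of channels, Hölder's inequality and (26) now give

$$
M^{-4}\sum_{\mathcal E}\frac{V^2}{|\omega-\omega'|}\lesssim\Bigl(\frac{\#\mathcal E}{M^4}+o(1)\Bigr)^{1-1/\nu}.
$$

Take for $\mathcal E$ the channels within $\varepsilon$ of the edges or the diagonal. By (25), $\limsup\#\mathcal E/M^4=O(\varepsilon)$. Letting $\varepsilon\to0$ proves (24) for every continuous $F$. The choice $F=1$, summed over flavours, is (2).

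## 6 Massless vs massive fermions

Equations (22) and (24) have the following consequences.

1. Every sufficiently heavy meson decays at order $1/N$, whatever the quark masses. This proves analytically the particle production that was found numerically in [5].

2. The amplitudes of very heavy mesons do not vanish for massless quarks. The mean of $V^2$ over the channels in any fixed rectangle of the $(\omega,\omega')$ square tends to $\pi^2e^2/4$. The fourth prediction of [6] is false as stated.

3. Momenta comparable to $M$ are not suppressed. The variable $v=2|k|/M$ has limiting density $2(1-v)$, so a quarter of all decays have $|k|>M/4$.

4. The limit of $\Gamma/M$ is the same for all flavours of the parent, and it decreases with each quark mass. One massless flavour contributes $e^2/(4\pi N)\approx0.59/N$.

The suppression seen in [5, 6] is real when both daughters are held fixed, and it follows from (8). Let $m=0$, fix $p$ and $q$, and take the root $\omega\simeq\mu_p^2/M^2$. Split $C$ in (6) into $C(\omega)$ and $C-C(\omega)$. The first part is $O(\omega)$ by (8), since $M^2-\mu_p^2/\omega=\mu_q^2/(1-\omega)$ stays bounded. The second is bounded by a multiple of $\iint(y-\omega)^s/(y-x)^2=O(\omega^s)$. The other root is the mirror image. Hence $V=O(M^{-2s})$, with a constant depending on $p$ and $q$. Such channels have $\xi\to0$, and by Section 5 they carry a vanishing fraction of the width.

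Equation (2) also has a simple interpretation, which played no part in the derivation. The string tension is $\sigma=\pi/2$ in our units, and a classical string of mass $M$ has mean length $M/(2\sigma)$. The width corresponds to a breaking rate per unit length, for each flavour, of

$$
\frac{\sigma}{2\pi N}\exp\Bigl[-\frac{\pi}{\sigma}\Bigl(m^2-\frac{g^2N}{\pi}\Bigr)\Bigr].
$$

This is $1/N$ times the Schwinger rate used in flux-tube models [15, 16], evaluated at 't Hooft's renormalised quark mass. It remains valid when the square of that mass is negative. The flat distribution in (24) is the uniform breaking law postulated by Artru and Mennessier [17].

Reference [8] writes the width for one massless flavour as $A\sqrt n/(\pi^2N)$ and fits $A=0.44\pm0.05$. We confirm the square root but obtain $A=\pi^2e^2/4\approx18$, starting from the same vertex normalisation and phase space. The trial functions of [8] lack the logarithmic phase and the endpoint structure of the true solutions. We have not traced the numerical difference further.

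## 7 Conclusion

The 't Hooft equation becomes a first-order differential equation in the upper half-plane. On the mass shell this turns the main part of the decay vertex into a total derivative, whose boundary value gives the factor $e^{1-m^2}$. The error bounds are strong enough to sum over the channels, and they fix both the asymptotic width and the distribution of the decay products. Highly excited mesons of the massless theory are thus not approximately stable in the sense of [6]. They decay as strings do, and faster than at any non-zero quark mass.

Three questions remain open. We have not computed the amplitude in the crossover region $\xi\sim1$. Channels with $|k|<M^{-\gamma}$ were excluded, and a channel very close to threshold needs a resummation in $1/N$. Finally, our results are of first order in $1/N$ and do not cover levels $n\gtrsim N$, where neighbouring resonances overlap.
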